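\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\Bp}{\mathbf{B}^{+}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Ad}{\mathrm{Ad}}
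\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Connected Components of Moduli of Shtukas between Arbitrary $G$-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract.} Let $G/\Qp$ be a connected reductive group. We determine the geometric connected components of the moduli space of modifications, bounded by $\mu$, between two arbitrary $G$-bundles on the Fargues-Fontaine curve, once $\mu$ exceeds a bound that is linear in the two Newton points. If the adjoint group of $G$ is simple, this leaves out finitely many $\mu$ modulo the center, and a linear bound cannot be avoided. In this range, the description conjectured by Rapoport-Viehmann when one bundle is trivial therefore holds even if neither bundle is semistable. As an application, we show that in the same range the Newton strata of the $B_{\mathrm{dR}}^{+}$-Schubert varieties attached to an arbitrary $b \in B(G)$ are geometrically connected and satisfy the expected closure relations.

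\tableofcontents

\section*{Notation and Conventions}
\begin{enumerate}
\item We fix primes $\ell \neq p$ and a connected reductive group $G/\Qp$. We set $G^{\ab} := G/G^{\der}$, and write $\Gamma$ for the absolute Galois group of $\Qp$.
\item The letters $C, C', C_{1}, C_{2}$ denote complete algebraically closed extensions of $\ol{\bb{Q}}_{p}$, and $F := C^{\flat}$. All $v$-stacks, including $\Bun_{G}$, are taken over $\Spd(C)$. Geometric points have rank one. Our references for diamonds are \cite{Ecod,FS,SW}.
\item For $S = \Spa(R,R^{+})$ affinoid perfectoid over $F$, we write $X_{S}$ for the algebraic Fargues-Fontaine curve and $\infty \subset X_{S}$ for the divisor given by the untilt over $C$. The completion along $\infty$ is $\Bp(R) := B_{\mathrm{dR}}^{+}(R^{\sharp})$. Over a field we also write $X_{C}$ and $\Bp(C)$. We fix a uniformizer $\xi \in \Bp(C)$, and recall that $\ol{\bb{Q}}_{p} \subset \Bp(C)$.
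\item We fix a maximal torus $T \subset G_{\ol{\bb{Q}}_{p}}$ and opposite Borel subgroups $TU$ and $TU^{-}$. Roots are always absolute roots, and $2\rho$ is the sum of the positive ones. For dominant cocharacters, $\mu' \leq \mu$ means that $\mu - \mu'$ is a sum of positive coroots, and $\mu^{*} := -w_{0}\mu$.
\item We write $G_{1},\ldots,G_{s}$ for the $\Qp$-simple factors of $G^{\ad}$, and $2\rho_{i}$ for the sum of the positive roots of $G_{i}$. The simple factors of $G^{\ad}_{\ol{\bb{Q}}_{p}}$ are called geometric factors.
\item For $b \in B(G)$, we write $\mc{E}_{b}$ for the associated $G$-bundle and $\nu_{b}$ for the dominant Newton point. For a $G$-bundle $\mc{E}$, the vector bundle $\ad(\mc{E})$ is the one attached to the representation $\Lie(G^{\ad})$. The part of $\ad(\mc{E}_{b})$ with positive slopes has degree $\pair{2\rho}{\nu_{b}}$.
\item We write $x \ll y$ if $x \leq cy$ for a constant $c$ depending only on $G$.
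\end{enumerate}

\section{Introduction}
The Hecke operators of Fargues-Scholze \cite{FS} are defined by correspondences on $\Bun_{G}$. The fiber of such a correspondence over a point of $\Bun_{G} \times \Bun_{G}$ is the following moduli space of local shtukas.
\begin{definition}
Let $\mc{E}$ and $\mc{E}'$ be $G$-bundles on $X_{C}$ and let $\mu$ be a dominant cocharacter. We let $\Sht_{\leq \mu}(\mc{E},\mc{E}')$ be the diamond whose $S$-points are the modifications $g: \mc{E}' \dashrightarrow \mc{E}$ at $\infty \subset X_{S}$ of type at most $\mu$. We write $\Sht_{\mu}(\mc{E},\mc{E}')$ for the open subspace where the type is exactly $\mu$. For $b,b' \in B(G)$, we set $\Sht_{\leq \mu}(b,b') := \Sht_{\leq \mu}(\mc{E}_{b},\mc{E}_{b'})$, and similarly for $\Sht_{\mu}$.
\end{definition}
If we allow the source of $g$ to vary, we obtain the Schubert variety $\Gr_{\leq \mu}(\mc{E}_{b})$, together with the Beauville-Laszlo map
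\[ \BL: \Gr_{\leq \mu}(\mc{E}_{b}) \rightarrow \Bun_{G} \]
recording this source. The quotient of $\Sht_{\leq \mu}(b,b')$ by $\Aut(\mc{E}_{b'})$ is the Newton stratum
\[ \Gr^{b'}_{b,\leq \mu} := \BL^{-1}(\Bun_{G}^{b'}). \]
The image of $\BL$ lies in one connected component of $\Bun_{G}$, which is determined by the Kottwitz invariant of $b$ and the class of $\mu$ in $\pi_{1}(G)_{\Gamma}$. We say that $\mu$ is \emph{compatible} with $(b,b')$ if this component contains $\mc{E}_{b'}$.

This note concerns the problem of finding the connected components of $\Sht_{\leq \mu}(b,b')$ and $\Gr^{b'}_{b,\leq \mu}$. For $b' = 1$ and $\mu$ minuscule, these are a local Shimura variety at infinite level and its period domain. Hartl \cite{Hartl} conjectured that the period domain is connected. Rapoport and Viehmann \cite{RV} conjectured that, for $G^{\der}$ simply connected and in the absence of Hodge-Newton reductions, the components at infinite level are separated by the determinant. Chen \cite{Chen} treated unramified Rapoport-Zink spaces. For general $G$ and $\mu$, and $b' = 1$, the connectedness of the period domain is a theorem of Gleason-Louren\c{c}o \cite{GL}, and the components at infinite level were computed by Gleason-Lim-Xu \cite{GLX} for Hodge-Newton irreducible $(b,\mu)$, at least when $G^{\ad}$ has no anisotropic factors. By inner twisting, these results apply whenever one of $b$ and $b'$ is basic.

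When neither is basic, the geometry is quite different. The space $\Sht_{\leq \mu}(b,b')$ is no longer a pro-\'etale cover of an open subset of a Schubert variety, and it can have more than the expected dimension. Under a Hodge-Newton decomposability hypothesis it is known to be parabolically induced, by work of Gaisin-Imai \cite{GI} and Wu \cite[Theorem~1.1]{Wu} which extends that of Hansen \cite{Han}. We do not know of any earlier general connectedness theorem in this setting. The following example shows that some hypothesis is needed.
\begin{Example}\label{ex: GL2}
Let $G = \GL_{2}$ and $0 \leq j < a$. Take $\mc{E}_{b} = \mc{O}(a + j) \oplus \mc{O}(j)$, $\mc{E}_{b'} = \mc{O}(a) \oplus \mc{O}$, and $\mu = (2j,0)$. A point of $\Sht_{\leq \mu}(b,b')$ is an injection $\mc{E}_{b'} \rightarrow \mc{E}_{b}$ with cokernel supported at $\infty$. Such a map is upper triangular, since there are no nonzero maps $\mc{O}(a) \rightarrow \mc{O}(j)$. Its diagonal entries are arbitrary elements of $\Qp^{\times}t^{j}$, where $t \in H^{0}(X_{C},\mc{O}(1))$ cuts out $\infty$. Thus every fiber of the determinant has infinitely many connected components. Here $\pair{2\rho}{\mu} = 2j$, while $\pair{2\rho}{\nu_{b}} + \pair{2\rho}{\nu_{b'}} = 2a$.
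\end{Example}
This suggests measuring $\mu$ against the two Newton points as follows.
\begin{definition}
We set $h = h(b,b') := 1 + \pair{2\rho}{\nu_{b}} + \pair{2\rho}{\nu_{b'}}$. A dominant cocharacter $\mu$ is \emph{$N$-large} if $\pair{2\rho_{i}}{\mu} \geq N$ for all $i = 1,\ldots,s$.
\end{definition}
Pushing out to $G^{\ab}$ defines a map $\det$ from $\Sht_{\leq \mu}(b,b')$ to the corresponding space for the torus $G^{\ab}$. For compatible $\mu$, the latter is a torsor under $\underline{G^{\ab}(\Qp)}$ over $\Spd(C)$. We can now state our main result.
\begin{theorem}\label{thm: main}
There is a constant $c$, depending only on $G$, with the following property. Let $b,b' \in B(G)$ be arbitrary, and let $\mu$ be compatible with $(b,b')$ and $ch$-large.
\begin{enumerate}
\item The subspace $\Sht_{\mu}(b,b')$ is dense in $\Sht_{\leq \mu}(b,b')$.
\item If $G^{\der}$ is simply connected, then all fibers of $\det$ are non-empty and geometrically connected. In particular, $\pi_{0}(\Sht_{\leq \mu}(b,b'))$ is a torsor under $G^{\ab}(\Qp)$.
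\end{enumerate}
\end{theorem}
The components for general $G$ are described in Corollary \ref{cor: generalG}. For the Newton stratification we obtain the following.
\begin{theorem}\label{thm: Newton}
Let $G$ be any connected reductive group. After enlarging $c$, the following holds for $b,b',\mu$ as in Theorem \ref{thm: main}. The stratum $\Gr^{b'}_{b,\leq \mu}$ is non-empty and geometrically connected. It has a dense open subspace which is cohomologically smooth of $\ell$-dimension $\pair{2\rho}{\mu - \nu_{b'}}$, and it lies in the closure of $\Gr^{b''}_{b,\leq \mu}$ for every $b'' \preceq b'$.
\end{theorem}
\begin{remark}
Suppose that $G^{\ad}$ is $\Qp$-simple. For fixed $(b,b')$, the theorems apply to all but finitely many compatible $\mu$ modulo the center. For fixed $b$ and growing $\mu$, they apply to all strata whose expected codimension $\pair{2\rho}{\nu_{b'}}$ is at most a fixed positive proportion of the dimension $\pair{2\rho}{\mu}$ of the Schubert variety. By Example \ref{ex: GL2}, the linear dependence on $h$ is optimal. We do not optimize $c$, and we do not describe the components for the remaining small $\mu$. In particular, when $b'$ is basic the hypotheses on $\mu$ in \cite{GL,GLX} are weaker than ours. We use \cite{GL}, but not \cite{GLX}.
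\end{remark}
Let us describe the proof. We factor a modification as $\mc{E}_{b'} \dashrightarrow \mc{F} \dashrightarrow \mc{E}_{b}$ with both steps large, and show that the chain can be deformed until $\mc{F}$ is semistable. There are three ingredients. First, the Jacobian criterion shows that $\BL$ is cohomologically smooth on a Schubert cell at every modification which is preserved by no infinitesimal automorphism of $\mc{E}_{b}$. Second, the remaining modifications have codimension growing linearly with $\mu$. Third, fixing the isomorphism class of $\mc{E}_{b'}$ imposes a number of equations which is bounded independently of $\mu$, so that the bad modifications cannot fill up an open set. Once $\mc{F}$ is semistable, the theorem of Gleason-Louren\c{c}o lets us move to a modification of small type. At such a point there is room to insert $\exp(fn)$ in the middle of the chain, where $n$ is nilpotent and $f$ is a function with a simple pole. These functions form a connected Banach-Colmez space containing $0$ and $1$, and this joins the components together.

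The comparison of a lower bound on the dimension with an upper bound on the obstructed locus is modeled on the proofs that moduli of sheaves on a surface are irreducible for large $c_{2}$ \cite{GiLi,OG}. The idea of applying the Jacobian criterion to spaces of shtukas, with extra endomorphisms as the obstruction to smoothness, is due to Ivanov-Weinstein \cite{IW}, and was developed further by Howe \cite{Howe}.

In \S 2, we collect the facts on modifications that we need and set up an elementary way of counting parameters. In \S 3, we establish the first two ingredients. In \S 4, we prove Theorems \ref{thm: main} and \ref{thm: Newton}, assuming the third ingredient. This is supplied in \S 5, by approximating perfectoid equations by rigid analytic ones.

\section{Review of Modifications}
\subsection{Schubert Varieties and Newton Strata}\label{subsec: review}
A modification $g: \mc{E}' \dashrightarrow \mc{E}$ is an isomorphism over $X_{S} \setminus \infty$. Over a geometric point $C'$ we may trivialize both bundles over $\Bp(C')$, and $g$ has type $\mu$ if it lies in $G(\Bp(C'))\xi^{\mu}G(\Bp(C'))$. The inverse of $g$ then has type $\mu^{*}$. A composite of modifications of types $\mu_{1}$ and $\mu_{2}$ has type at most $\mu_{1} + \mu_{2}$. We write $\Gr_{\mu}(\mc{E}) \subset \Gr_{\leq \mu}(\mc{E})$ for the open Schubert cell. We will use the following standard facts.
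\begin{enumerate}
\item[(a)] We have $\Bun_{G}^{b} \simeq [\Spd(C)/\Aut(\mc{E}_{b})]$. The group $\Aut(\mc{E}_{b})$ is the semidirect product of $\underline{G_{b}(\Qp)}$ with a successive extension of the Banach-Colmez spaces attached to the summands of $\ad(\mc{E}_{b})$ of positive slope \cite[\S III.5]{FS}. In particular, it is universally open over $\Spd(C)$, so torsors under it are open maps.
\item[(b)] Each connected component of $\Bun_{G}$ contains a unique semistable bundle $\mc{F}$, whose stratum is open and dense \cite[\S IV.1]{FS}. The automorphism group scheme of $\mc{F}$ is $J \times X_{C}$ for an inner form $J$ of $G$ \cite[\S III.4]{FS}. More generally, $\mc{E}_{b'}$ is a specialization of $\mc{E}_{b''}$ if $b'' \preceq b'$ \cite[Theorem~1.1]{Vi}. Working over $\Spd(C)$ does not affect this, since the base change induces a bijective quotient map on $|\Bun_{G}|$.
\item[(c)] Schubert varieties, their twisted products, and their Newton stratifications do not change if $G$ is replaced by $G^{\ad}$. Indeed, $B(G) \rightarrow B(G^{\ad})$ is bijective on the fibers of the Kottwitz invariant \cite[\S 4.11]{Kot}.
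\item[(d)] The cell $\Gr_{\mu}(\mc{E})$ is a homogeneous space under $L^{+}G$, and is cohomologically smooth of $\ell$-dimension $\pair{2\rho}{\mu}$ \cite[Proposition~VI.2.4]{FS}. A Demazure resolution gives a proper surjection onto $\Gr_{\leq \mu}(\mc{E})$ from an iterated $\bb{P}^{1}$-bundle \cite[\S VI.5]{FS}. This also shows that $\Gr_{\mu}(\mc{E})$ is dense in $\Gr_{\leq \mu}(\mc{E})$.
\end{enumerate}
We will often enlarge $C$ so that a given geometric point becomes a $C$-point. This is harmless when proving density or connectedness, because base change induces a continuous surjection on topological spaces.

We state the theorem of Gleason-Louren\c{c}o in a form that does not depend on sign conventions.
\begin{theorem}[{\cite[Theorem~1.1 and \S 3]{GL}}]\label{thm: GL}
Suppose that, after projection to $G^{\ad}$, the Galois averages of $\mu$ and $\mu^{*}$ both dominate $\nu_{b}$. Then the locus in $\Gr_{\leq \mu}(\mc{E}_{b})$ where the modified bundle is semistable is open, dense, and geometrically connected.
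\end{theorem}

\subsection{Large Cocharacters}
Given a dominant $\mu$, we choose for each $i$ a simple root $\alpha_{i}$ of $G_{i}$ maximizing $\pair{\alpha_{i}}{\mu}$. We call the geometric factor containing $\alpha_{i}$ the \emph{marked factor} of $G_{i}$. We let $\omega_{i}(\mu)$ be the least positive multiple of the fundamental coweight dual to $\alpha_{i}$ which lies in the coroot lattice.
\begin{lemma}\label{lemma: cochar}
There is an integer $a \geq 1$, depending only on $G$, such that the following holds for all dominant $\mu$ and all integers $N \geq 1$.
\begin{enumerate}
\item We have $a\pair{\alpha_{i}}{\mu} \geq \pair{2\rho_{i}}{\mu}$. If $\mu$ is $a\pair{2\rho}{\nu_{b}}$-large, then Theorem \ref{thm: GL} applies to $(b,\mu)$.
\item Let $\mu' \leq \mu$, and let $\kappa$ be a dominant element of the coroot lattice of the marked factors. Suppose that $a\pair{2\rho_{i}}{\mu' + \kappa} \leq \pair{2\rho_{i}}{\mu}$ whenever $\kappa$ has a nonzero component in $G_{i}$. Then $\mu' + \kappa \leq \mu$.
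\item Suppose that $\pair{2\rho_{i}}{\mu} \geq aN$ for all $i$ in a set $I$, and put $\lambda := N\sum_{i \in I}\omega_{i}(\mu)$. Then $\mu - \lambda$ is dominant, and $\pair{2\rho_{i}}{\mu - \lambda} \geq N$ for $i \in I$. If $\beta$ is a coroot and $\mu + \beta$ is dominant, then so is $\mu + \beta - \lambda$.
\item If $\mu' \leq \mu$, then $\mu'$ and $\mu$ are joined by an increasing chain of dominant cocharacters whose successive differences are positive coroots.
\item If $\mu$ is $N$-large, then there is an $N$-large $\lambda \leq \mu$ with $\pair{2\rho}{\lambda} \leq aN$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality of (1) is clear. The inverse Cartan matrix of an irreducible root system has positive entries. Therefore, if we write the projection of $\mu$ to the marked factor of $G_{i}$ in the basis of simple coroots, every coefficient is bounded below by a fixed positive multiple of $\pair{2\rho_{i}}{\mu}$. On the other hand, the coefficients in $G_{i}$ of any dominant rational cocharacter $\nu$ lie between $0$ and $\pair{\rho_{i}}{\nu}$. This gives (2). It also gives the rest of (1), because $\Gamma$ permutes the geometric factors of $G_{i}$ transitively.

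In (3), the cocharacter $\lambda$ pairs to zero with all simple roots except the $\alpha_{i}$ with $i \in I$. For $a$ large enough we have $\pair{\alpha_{i}}{\mu - \lambda} \geq N + 3$, and the claims follow since $\pair{\alpha_{i}}{\beta} \geq -3$. Part (4) is due to Stembridge \cite{Stem}. For (5), take $\lambda$ minimal among the $N$-large cocharacters below $\mu$. If $\pair{2\rho_{i}}{\lambda} - N$ exceeded a suitable constant, then by (4) we could subtract a positive coroot of $G_{i}$ from $\lambda$ and remain dominant and $N$-large.
\end{proof}

\subsection{Fields of Definition}\label{subsec: fields}
We will count parameters one point at a time, using residue fields, as is customary for analytic spaces.
\begin{definition}
Let $Y$ be a $v$-sheaf over $\Spd(C)$ and let $y \in Y(C')$. We let $\delta(y)$ be the least transcendence degree of the residue field of $C_{1}$ over that of $C$, where $C \subset C_{1} \subset C'$ runs over the fields such that $y$ comes from $Y(C_{1})$. If $\delta(y) \leq n$, we say that $y$ \emph{costs at most $n$} over $C$.
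\end{definition}
Transcendence degrees add up in towers. Thus, we may bound $\delta(y)$ by enlarging the base field in several steps and adding the costs. An element $z \in C'$ costs at most $1$, since it lies in the completed algebraic closure of $C(z)$.

We will need coordinates on Schubert cells. Fix $\mu$, and list the positive roots $\beta_{1},\ldots,\beta_{r}$ by increasing height. Let $u_{j}: \bb{G}_{a} \rightarrow U$ be the corresponding root homomorphisms, let $U_{j} \subset U$ be the normal subgroup generated by $u_{j},\ldots,u_{r}$, and set $n_{j} := \pair{\beta_{j}}{\mu}$. The stabilizer in $U(\Bp)$ of the point $\xi^{\mu} \in \Gr_{\mu}$ is $\prod_{j}u_{j}(\xi^{n_{j}}\Bp)$. Hence, a point $x \in U_{j}(\Bp)\xi^{\mu}$ determines a class $\ol{z} \in \Bp/\xi^{n_{j}}$ through $U_{j}/U_{j+1} \simeq \bb{G}_{a}$, and
\begin{equation}\label{eqn: coordinates}
u_{j}(z)^{-1}x \in U_{j+1}(\Bp)\xi^{\mu} \quad \text{for every lift $z \in \Bp$ of $\ol{z}$.}
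\end{equation}
For a simple root $\alpha$, we let $P_{\alpha} \supset TU^{-}$ be the maximal parabolic whose Levi factor $M_{\alpha}$ does not have $\alpha$ as a root. We let $V_{\alpha} \subset U$ be the unipotent radical of the opposite parabolic.
\begin{lemma}\label{lemma: costs}
Let $C \subset C'$. The following holds for costs over $C$.
\begin{enumerate}
\item An element of $\Bp(C')/\xi^{n}$ costs at most $n$.
\item For a vector bundle $\mc{V}$ on $X_{C}$, an element of $H^{0}(X_{C'},\mc{V})$ costs at most $\deg(\mc{V}^{> 0})$.
\item An automorphism of $\mc{E}_{b}$ over $X_{C'}$ costs at most $\pair{2\rho}{\nu_{b}}$.
\item A point $k\xi^{\mu} \in \Gr_{\mu}(C')$, with $k \in G(\Bp(C'))$, costs at most $\pair{2\rho}{\mu}$. If $n := \pair{\alpha}{\mu} \geq 1$ and $k$ lies in $P_{\alpha}$ modulo $\xi^{n}$, then it costs at most $\pair{2\rho}{\mu} - n\dim(V_{\alpha})$.
\end{enumerate}
\end{lemma}
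\begin{proof}
For (1), adjoin the residue of the element modulo $\xi$, subtract a lift defined over the new field, divide by $\xi$, and repeat.

For (2), we may assume that $\mc{V}$ is stable, and we induct on its degree. If the slope is not positive, the space of sections does not depend on the field. Otherwise, choose $\mc{V}' \subset \mc{V}$ with quotient of length one at $\infty$. The slopes of $\mc{V}'$ are nonnegative, since a quotient bundle of $\mc{V}'$ of negative degree would give a quotient bundle of $\mc{V}$ of degree at most $0$. Thus $H^{1}(X_{C_{1}},\mc{V}') = 0$, and $H^{0}(X_{C_{1}},\mc{V}) \rightarrow C_{1}$ is surjective for every $C_{1}$. At a cost of $1$, we are reduced to a section of $\mc{V}'$. Part (3) follows from (2) and \S \ref{subsec: review} (a).

For (4), recall that $G$ is covered by the translates $wUTU^{-}$, where $w \in G(\ol{\bb{Q}}_{p})$ runs over representatives of the Weyl group, and that $TU^{-}(\Bp)$ fixes $\xi^{\mu}$. We may therefore assume that $k \in U(\Bp(C'))$. By \eqref{eqn: coordinates} and (1), the cost is at most $\sum_{j} n_{j} = \pair{2\rho}{\mu}$. In the second situation, $k$ is the product of an element of $V_{\alpha}(\Bp(C'))$ that is trivial modulo $\xi^{n}$ and an element of $P_{\alpha}(\Bp(C'))$. Applying the same covering to $M_{\alpha}$, we may assume that $k \in U(\Bp(C'))$ lies in $M_{\alpha}$ modulo $\xi^{n}$. This condition is preserved by the steps \eqref{eqn: coordinates}. It forces $\ol{z}$ to be divisible by $\xi^{n}$ whenever $\beta_{j}$ is a root of $V_{\alpha}$, which saves $n$ for each such root.
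\end{proof}

\section{Free Modifications}
\subsection{The Smooth Locus of the Beauville-Laszlo Map}
We start with the condition that will control the deformation theory.
\begin{definition}
A geometric point $g: \mc{E}' \dashrightarrow \mc{E}$ of $\Gr_{\mu}(\mc{E})$ over $C'$ is \emph{free} if there is no nonzero $\theta \in H^{0}(X_{C'},\ad(\mc{E}))$ such that $\Ad(g)^{-1}\theta$ extends to a section of $\ad(\mc{E}')$ over $X_{C'}$.
\end{definition}
We use the Jacobian criterion in its schematic form.
\begin{theorem}[{\cite[Theorem~IV.4.2]{FS}, \cite[Theorem~1.3]{Ham}}]\label{thm: Jacobian}
Let $S$ be affinoid perfectoid and let $Z \rightarrow X_{S}$ be a smooth quasi-projective scheme. The functor $\mc{M}_{Z}$ of sections of $Z$ is a locally spatial diamond, separated over $S$. Its open subspace of sections $\sigma$ such that $\sigma^{*}T_{Z/X_{S}}$ has positive slopes at all geometric points is cohomologically smooth over $S$.
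\end{theorem}
To apply it, we write modifications of a fixed type as sections of a smooth scheme. The construction below is a variant of the description of Hecke stacks by Vinberg's monoid (cf. \cite{FN}).
\begin{proposition}\label{prop: smooth}
Suppose that $G$ is adjoint. There is an open subspace $\Gr_{\mu}^{\mathrm{sm}}(\mc{E}) \subset \Gr_{\mu}(\mc{E})$, containing all free points, on which $\BL$ is cohomologically smooth. In particular, $\BL$ is universally open on this subspace.
\end{proposition}
\begin{proof}
Let $\ol{G}$ be the wonderful compactification \cite{DP}. It is the closure of the $G \times G$-orbit of the diagonal in a Grassmannian of $\Lie(G) \oplus \Lie(G)$, so it is defined over $\Qp$ and has an equivariant ample line bundle. It is smooth. Over a finite Galois extension $E/\Qp$ splitting $G$, its boundary is a divisor with simple normal crossings. The components $D_{\alpha}$ are indexed by the simple roots, in such a way that the arc $\xi^{\lambda} \in \ol{G}(\Bp(C))$ meets $D_{\alpha}$ with multiplicity $\pair{\alpha}{\lambda}$ for each dominant $\lambda$.

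Let $\infty'$ be the point of $X_{C} \otimes E$ above $\infty$ given by $E \subset C$, and consider the divisors
\[ \Delta_{\alpha} := \sum_{\gamma \in \mathrm{Gal}(E/\Qp)} \pair{\gamma^{-1}\alpha}{\mu}\,\gamma(\infty'). \]
Let $Z_{E}$ be the affine scheme over $\ol{G} \times X_{C} \otimes E$ parametrizing isomorphisms $\mc{O}(D_{\alpha}) \simeq \mc{O}(\Delta_{\alpha})$, one for each $\alpha$, which match the canonical sections. The map $Z_{E} \rightarrow X_{C} \otimes E$ is a base change of the map $\ol{G}_{E} \rightarrow \prod_{\alpha}[\bb{A}^{1}/\bb{G}_{m}]$ defined by the $D_{\alpha}$, so it is smooth. The Galois group permutes the $D_{\alpha}$ and the $\Delta_{\alpha}$ in the same way. Hence $Z_{E}$ descends to a smooth $X_{C}$-scheme $Z$, with an action of $G \times G$ and an equivariant relatively ample line bundle. Away from $\infty$, it is just $G$.

Let $S \rightarrow \Bun_{G}$ correspond to a bundle $\mc{E}'$ on $X_{S}$, with $S$ affinoid. Twisting $Z$ by $\mc{E} \times \mc{E}'$ gives a smooth quasi-projective $X_{S}$-scheme $Z'$. We claim that
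\[ \mc{M}_{Z'} \simeq \Gr_{\mu}(\mc{E}) \times_{\Bun_{G}} S. \]
A section of $Z'$ is determined by its restriction to the complement of $\infty$, which is a modification $g$. At each geometric point it meets $D_{\alpha}$ at $\infty'$ with multiplicity $\pair{\alpha}{\mu}$, so $g$ has type $\mu$. Conversely, let $g$ have type $\mu$. By \S \ref{subsec: review} (d), we can $v$-locally trivialize the two bundles over $\Bp$ so that $g = \xi^{\mu}$. Embed the twist of $\ol{G}$ in a projective bundle. Then $g$ defines a line subbundle away from $\infty$, and $\xi^{\mu}$ defines one over $\Bp$. These glue by the Beauville-Laszlo lemma. The resulting section of the twist of $\ol{G}$ pulls $D_{\alpha}$ back to $\Delta_{\alpha}$, as one checks away from $\infty$ and over $\Bp$. It therefore lifts to $Z'$. As both sides are $v$-sheaves, this proves the claim.

We define $\Gr^{\mathrm{sm}}_{\mu}(\mc{E})$ to be the locus where the pullback $\mc{T}$ of the relative tangent bundle of $Z'$ has positive slopes. By Theorem \ref{thm: Jacobian}, it is open and $\BL$ is cohomologically smooth on it, hence universally open \cite[Proposition~23.11]{Ecod}.

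Finally, let $g$ be a geometric point outside this locus, so that there is a nonzero map $\mc{T} \rightarrow \mc{O}$. The action of $G \times G$ gives a map $\ad(\mc{E}) \oplus \ad(\mc{E}') \rightarrow \mc{T}$. Away from $\infty$ this map is surjective, and its kernel is the graph of $\Ad(g)$. Under the Killing form, the composite to $\mc{O}$ is thus a nonzero pair of global sections $(\theta,\theta')$ with $\theta = -\Ad(g)\theta'$. Hence $g$ is not free.
\end{proof}

\subsection{The Non-Free Locus}
We now show that there are few non-free modifications of large type. The next lemma is a version of the usual bound for the dimension of jet schemes of a hypersurface in terms of its multiplicity.
\begin{lemma}\label{lemma: jets}
Let $f \in \Bp(C)[z_{1},\ldots,z_{m}]$ have degree at most $D$, where $D \geq 1$, and suppose that $f$ is not divisible by $\xi^{e+1}$. If $z \in (\Bp(C')/\xi^{n})^{m}$ satisfies $f(z) = 0$, then $z$ costs at most $mn - (n - e)/D$ over $C$.
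\end{lemma}
\begin{proof}
We may assume that $n > e$. Dividing by a power of $\xi$, we arrange that $f$ is nonzero modulo $\xi$ and that $f(z) \equiv 0 \bmod \xi^{n-e}$. After a $\bb{Q}$-linear change of variables, the leading coefficient of $f \bmod \xi$ as a polynomial in $z_{m}$ is a nonzero constant. At a cost of $(m-1)n$, we find a field $C_{1}$ and lifts of $z_{1},\ldots,z_{m-1}$ to $\Bp(C_{1})$. Substituting them into $f$ gives a polynomial $f_{1} \in \Bp(C_{1})[t]$ of degree at most $D$ which is nonzero modulo $\xi$.

Suppose that $z_{m} = v + \xi^{i}w$ with $v \in \Bp(C_{1})$, $w \in \Bp(C')$, and $iD < n - e$. One of the coefficients of $f_{1}(v + t)$ is a unit, so $f_{1}(v + \xi^{i}t)$ is not divisible by $\xi^{iD + 1}$. Therefore $w \bmod \xi$ is a root of a nonzero polynomial over $C_{1}$, and so it lies in $C_{1}$. By induction on $i$, the class of $z_{m}$ modulo $\xi^{\lceil (n-e)/D \rceil}$ is defined over $C_{1}$. We conclude by Lemma \ref{lemma: costs} (1).
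\end{proof}
\begin{proposition}\label{prop: nonfree}
There is an $\epsilon > 0$, depending only on $G$, such that, if $\mu$ is $N$-large and $x$ is a non-free geometric point of $\Gr_{\mu}(\mc{E}_{b})$, then
\[ \delta(x) \leq \pair{2\rho}{\mu} + 2\pair{2\rho}{\nu_{b}} - \epsilon N. \]
\end{proposition}
\begin{proof}
We may assume that $N > 0$. Set $e := \pair{2\rho}{\nu_{b}}$, and let $\theta$ be a section showing that $x \in \Gr_{\mu}(\mc{E}_{b})(C')$ is not free. Passing to a nonzero component, we may assume that $\theta$ lies in the summand of $\ad(\mc{E}_{b})$ attached to one factor $G_{i}$. By Lemma \ref{lemma: costs} (2), at a cost of $e$ it is defined over a field $C_{1}$.

Write $G_{i}$ as the Weil restriction of an absolutely simple group over a finite extension $E_{i}/\Qp$. Our summand is then the pushforward of a vector bundle on the integral curve $X_{C_{1}} \otimes E_{i}$. The points of this curve above $\infty$ correspond to the geometric factors of $G_{i}$. If $\theta$ vanishes to order $j$ at one of these points, then it generates a line bundle of degree $j$ inside this vector bundle. The pushforward of this line bundle is a subsheaf of $\ad(\mc{E}_{b})$ of degree $j$, and so $j \leq e$. Hence, after trivializing $\mc{E}_{b}$ over $\Bp(C)$, the component of $\theta$ in the marked factor of $G_{i}$ is not divisible by $\xi^{e+1}$.

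Put $\alpha := \alpha_{i}$, $n := \pair{\alpha}{\mu} \geq N/a$, and $m := \dim(V_{\alpha})$. Write $x = k\xi^{\mu}$ with $k \in G(\Bp(C'))$. By assumption, $\Ad(k\xi^{\mu})^{-1}\theta$ is integral. Since $\pair{\beta}{\mu} \geq n$ for all roots $\beta$ of $V_{\alpha}$, the element $\Ad(k)^{-1}\theta$ lies in the image of $\Lie(P_{\alpha})$ modulo $\xi^{n}$. In other words, the vector field on $G/P_{\alpha}$ defined by $\theta$ vanishes at the point $kP_{\alpha} \in (G/P_{\alpha})(\Bp(C')/\xi^{n})$.

This point lies in one of the finitely many charts $wV_{\alpha} \simeq \bb{A}^{m}$. In these charts, $\Lie(G)$ acts by polynomial vector fields of degree at most some $D \geq 1$ depending only on $G$. The Lie algebra of the marked factor acts faithfully, and the other factors act trivially. Thus, some coordinate of our vector field is a polynomial which is not divisible by $\xi^{e+1}$. By Lemma \ref{lemma: jets}, at a further cost of $mn - (n-e)/D$, we find a field $C_{2}$ and $k_{2} \in G(\Bp(C_{2}))$ such that $k_{2}^{-1}k$ lies in $P_{\alpha}$ modulo $\xi^{n}$. By Lemma \ref{lemma: costs} (4), the point $k_{2}^{-1}x$ costs at most $\pair{2\rho}{\mu} - mn$ over $C_{2}$. In total,
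\[ \delta(x) \leq \pair{2\rho}{\mu} + e - (n-e)/D, \]
and we may take $\epsilon = 1/aD$.
\end{proof}

\section{Connected Components}
\subsection{Proof of the Main Theorem}
We fix $b,b' \in B(G)$. For dominant $\mu_{1}$ and $\mu_{2}$, we consider
\[ Y(\mu_{1},\mu_{2}) := \Gr_{\mu_{1}}(\mc{E}_{b}) \times_{\Bun_{G}} \Gr_{\mu_{2}^{*}}(\mc{E}_{b'}). \]
It parametrizes chains of modifications $g_{2}: \mc{E}_{b'} \dashrightarrow \mc{F}$ and $g_{1}: \mc{F} \dashrightarrow \mc{E}_{b}$ of types $\mu_{2}$ and $\mu_{1}$. Composition maps it to $\Sht_{\leq \mu_{1} + \mu_{2}}(b,b')$, and $Y(\mu,0) = \Sht_{\mu}(b,b')$. The following lower bound will be proved in \S \ref{sec: approx}.
\begin{proposition}\label{prop: lowerbound}
There is a constant $c_{0}$, depending only on $G$, such that every open neighborhood of a $C$-point of $Y(\mu_{1},\mu_{2})$ contains a geometric point $y$ with
\[ \delta(y) \geq \pair{2\rho}{\mu_{1} + \mu_{2}} - c_{0}h. \]
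\end{proposition}
Combining this with the results of \S 3 gives the key density statement.
\begin{proposition}\label{prop: density}
There is an integer $N$, with $ah \leq N \ll h$, for which the following holds.
\begin{enumerate}
\item If $\mu$ is $N$-large, then the free points are dense in $\Sht_{\mu}(b,b')$.
\item If $\mu_{1}$ and $\mu_{2}$ are $N$-large, then the chains with $\mc{F}$ semistable are dense in $Y(\mu_{1},\mu_{2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
The space $Y = Y(\mu_{1},\mu_{2})$ is an $\Aut(\mc{E}_{b'})$-torsor over a Newton stratum in the twisted product of two Schubert cells, and the subsets in question are pulled back from this stratum. By \S \ref{subsec: review} (a) and (c), we may assume that $G$ is adjoint.

Let $\Omega \subset Y$ be open and non-empty. After enlarging $C$, it has a $C$-point, so it contains a point $y$ as in Proposition \ref{prop: lowerbound}. Suppose that $\mu_{1}$ is $N$-large and that the modification $g_{1}$ at $y$ is not free. We can specify $y$ by giving $g_{1}$, then a point of $\Gr_{\mu_{2}}(\mc{F})$, and then an isomorphism of the resulting bundle with $\mc{E}_{b'}$. One such isomorphism already exists over any field of definition of that bundle, since the classification of $G$-bundles does not depend on the field. Proposition \ref{prop: nonfree} and Lemma \ref{lemma: costs} (3)-(4) therefore give
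\[ \delta(y) \leq \pair{2\rho}{\mu_{1} + \mu_{2}} + 2h - \epsilon N. \]
This is a contradiction once $\epsilon N > (c_{0} + 2)h$. Taking $\mu_{2} = 0$, we obtain (1).

If $\mu_{2}$ is also $N$-large, then by symmetry $g_{2}^{-1} \in \Gr_{\mu_{2}^{*}}(\mc{E}_{b'})$ is free at $y$ as well. Hence $\Omega$ meets the open subspace $\Gr^{\mathrm{sm}}_{\mu_{1}}(\mc{E}_{b}) \times_{\Bun_{G}} \Gr^{\mathrm{sm}}_{\mu_{2}^{*}}(\mc{E}_{b'})$. The map from this subspace to $\Bun_{G}$ is open by Proposition \ref{prop: smooth}, and semistable bundles are dense in $\Bun_{G}$. This proves (2).
\end{proof}
We fix this $N$ from now on. Note that Theorem \ref{thm: GL} applies to $b$ and to $b'$ with any $N$-large cocharacter, by Lemma \ref{lemma: cochar} (1).
\begin{lemma}\label{lemma: opposite}
Let $(\mc{F},g_{1},g_{2})$ be a geometric point of $Y(\mu_{1},\mu_{2})$ with $\mc{F}$ semistable. Then $g_{1}g_{2}$ lies in the closure of $\Sht_{\mu_{1} + \mu_{2}}(b,b')$.
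\end{lemma}
\begin{proof}
We may assume that it is a $C$-point. Let $J$ be the inner form of $G$ attached to $\mc{F}$, and consider the map
\[ \underline{J(\Qp)} \rightarrow \Sht_{\leq \mu_{1} + \mu_{2}}(b,b'), \qquad \gamma \mapsto g_{1}\gamma g_{2}. \]
In suitable trivializations, $g_{1}\gamma g_{2} = \xi^{\mu_{1}}k_{1}\gamma k_{2}\xi^{\mu_{2}}$ with $k_{1},k_{2} \in G(\Bp(C))$. This has type $\mu_{1} + \mu_{2}$ if $k_{1}\gamma k_{2}$ lies in $UTU^{-}$, which is a non-empty Zariski open condition on the image of $\gamma$ in $J(C)$. Every open subgroup of $J(\Qp)$ is Zariski dense in $J_{C}$, so the condition holds for a sequence of elements $\gamma$ converging to $1$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm: main} (1)]
Let $g$ be a geometric point of $\Sht_{\leq \mu}(b,b')$, of type $\mu' \leq \mu$. We first move $g$ to a stratum of large type. Let $I$ be the set of $i$ with $\pair{2\rho_{i}}{\mu'} \geq aN$, and put
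\[ \lambda := N\sum_{i \in I}\omega_{i}(\mu'), \qquad \eta := aN\sum_{i \notin I}\omega_{i}(\mu). \]
By Lemma \ref{lemma: cochar} (3), the cocharacters $\mu_{1} := \mu' - \lambda + \eta$ and $\mu_{2} := \lambda + \eta^{*}$ are dominant and $N$-large. Their sum $\mu'' = \mu' + \eta + \eta^{*}$ is $aN$-large. For $i \notin I$ we have $\pair{2\rho_{i}}{\mu''} \ll N$, so $\mu'' \leq \mu$ by Lemma \ref{lemma: cochar} (2) if $c$ is large enough. Now $\xi^{\mu'} = \xi^{\mu_{1}}\xi^{\lambda - \eta}$, and $\lambda - \eta$ is conjugate to $\mu_{2}$ because $\lambda$ and $\eta$ lie in different factors. Thus $g$ lifts to $Y(\mu_{1},\mu_{2})$. By Proposition \ref{prop: density} (2) and Lemma \ref{lemma: opposite}, it lies in the closure of $\Sht_{\mu''}(b,b')$.

By Lemma \ref{lemma: cochar} (4), it remains to prove the following. If $\mu''$ is $aN$-large and $\beta$ is a positive coroot with $\mu'' + \beta$ dominant, then $\Sht_{\mu''}(b,b')$ lies in the closure of $\Sht_{\mu'' + \beta}(b,b')$. Put $\mu_{2} := N\sum_{i}\omega_{i}(\mu'')$ and $\mu_{1} := \mu'' - \mu_{2}$. These are $N$-large and $\mu_{1} + \beta$ is dominant, by Lemma \ref{lemma: cochar} (3). By Proposition \ref{prop: density} (2), it suffices to treat a point $g_{1}g_{2}$ coming from a $C$-point of $Y(\mu_{1},\mu_{2})$ with $\mc{F}$ semistable. The map
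\[ \Sht_{\leq \mu_{1} + \beta}(\mc{E}_{b},\mc{F}) \rightarrow \Gr_{\leq \mu_{1} + \beta}(\mc{E}_{b}) \]
is open, being a torsor over an open subspace. Since the open Schubert cell is dense, $g_{1}$ lies in the closure of $\Sht_{\mu_{1} + \beta}(\mc{E}_{b},\mc{F})$. We conclude by composing with $g_{2}$ and applying Lemma \ref{lemma: opposite}.
\end{proof}
For the second part of the theorem, we need to lift open and closed sets along torsors.
\begin{lemma}\label{lemma: clopen}
Let $\mc{D}$ be a connected open subspace of a product of two Schubert varieties, and let $\mc{P} \rightarrow \mc{D}$ be a torsor under a locally profinite group $H$. Then every non-empty open and closed subset $\Omega \subset |\mc{P}|$ surjects onto $|\mc{D}|$.
\end{lemma}
\begin{proof}
For $K \subset H$ compact open, the map $\mc{P}/\underline{K} \rightarrow \mc{D}$ is separated, \'etale, and surjective. Let $W \subset \mc{P}/\underline{K}$ be a quasi-compact open subspace. Its pullback to a product of Demazure resolutions is spatial and cohomologically smooth, so has finite $H^{0}(-,\bb{F}_{\ell})$ by \cite[Theorem~25.1]{Ecod}. Hence $W$ has finitely many connected components. The space $\mc{P} \times_{\mc{D}} W$ is a disjoint union of $K$-torsors over $W$, and these are open and closed maps. Therefore, the preimage in $W$ of the image of $\Omega$ is a union of open and closed subsets, and so is itself open and closed. As $W$ varies, this shows that the image of $\Omega$ is open and closed in $|\mc{D}|$.
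\end{proof}
\begin{proof}[Proof of Theorem \ref{thm: main} (2)]
We may assume that the center of $G$ is connected. Indeed, let $G'$ be the pushout of $G$ along the inclusion of its center into a maximal torus defined over $\Qp$. Then $G'$ has connected center and the same derived group, and $G = G' \times_{G'^{\ab}} G^{\ab}$. So every fiber of $\det$ for $G$ is also a fiber of $\det$ for $G'$.

Let $\mc{S}$ be the fiber of $\det$ over a point $\tau$. A small compact open subgroup $A$ of the center of $G(\Qp)$ maps isomorphically onto an open subgroup of $G^{\ab}(\Qp)$, and then $\det^{-1}(A\tau) \simeq \underline{A} \times \mc{S}$. Consequently, if a point of $\mc{S}$ lies in the closure of an $A$-stable set $\Sigma$, then it lies in the closure of $\Sigma \cap \mc{S}$. This allows us to apply the preceding density statements inside $\mc{S}$.

Let $\mu_{1}$ and $\mu_{2}$ be $N$-large with $\mu_{1} + \mu_{2} \leq \mu$. Since $\mu$ is compatible with $(b,b')$, the spaces $\Gr_{\leq \mu_{1}}(\mc{E}_{b})$ and $\Gr_{\leq \mu_{2}^{*}}(\mc{E}_{b'})$ map to the same component of $\Bun_{G}$. Let $\mc{F}$ be the semistable bundle in this component, and let $J$ be its group. By Theorem \ref{thm: GL}, the product
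\[ \mc{D}(\mu_{1},\mu_{2}) \subset \Gr_{\leq \mu_{1}}(\mc{E}_{b}) \times \Gr_{\leq \mu_{2}^{*}}(\mc{E}_{b'}) \]
of the two semistable loci is non-empty and connected. Choose a factorization $\tau = \tau_{1}\tau_{2}$ through the $G^{\ab}$-bundle attached to $\mc{F}$, with types induced by $\mu_{1}$ and $\mu_{2}$. We let
\[ \mc{P}(\mu_{1},\mu_{2}) \subset \Sht_{\leq \mu_{1}}(\mc{E}_{b},\mc{F}) \times \Sht_{\leq \mu_{2}}(\mc{F},\mc{E}_{b'}) \]
be the locus where $\det(g_{j}) = \tau_{j}$ for $j = 1,2$. Since $H^{1}(\Qp,J^{\der})$ is trivial by Kneser's theorem, $J(\Qp)$ surjects onto $G^{\ab}(\Qp)$. It follows that $\mc{P}(\mu_{1},\mu_{2})$ is a $J^{\der}(\Qp)^{2}$-torsor over $\mc{D}(\mu_{1},\mu_{2})$. It also follows that the image of the composition map
\[ \mc{P}(\mu_{1},\mu_{2}) \rightarrow \mc{S} \]
contains every point of $\mc{S}$ which factors through a semistable bundle with types bounded by $\mu_{1}$ and $\mu_{2}$.

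\medskip
\noindent\emph{Step 1: Moving to small type.} By Lemma \ref{lemma: cochar} (3), we can write $\mu = \mu_{1} + \mu_{2}$ with both terms $N$-large. In particular, $\mc{S}$ is non-empty. By part (1) of the theorem and Proposition \ref{prop: density} (2), the image of $\mc{P}(\mu_{1},\mu_{2})$ is dense in $\mc{S}$. By Lemma \ref{lemma: cochar} (5), we can choose $N$-large $\lambda_{j} \leq \mu_{j}$ such that $\lambda := \lambda_{1} + \lambda_{2}$ satisfies $\pair{2\rho}{\lambda} \ll N$.

Let $\Omega \subset |\mc{S}|$ be open, closed, and non-empty. Its preimage in $\mc{P}(\mu_{1},\mu_{2})$ is non-empty, so by Lemma \ref{lemma: clopen} it contains a point lying over $\mc{D}(\lambda_{1},\lambda_{2}) \subset \mc{D}(\mu_{1},\mu_{2})$. Thus, every such $\Omega$ meets
\[ \mc{S}_{\leq \lambda} := \mc{S} \cap \Sht_{\leq \lambda}(b,b'). \]
It remains to show that an open and closed $\Omega$ which meets $\mc{S}_{\leq \lambda}$ contains all of it.

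\medskip
\noindent\emph{Step 2: Factoring through a quasi-split form.} From now on, marked factors are those of $\mu$. The coweights of the marked factors surject onto $\pi_{1}(G^{\ad})_{\Gamma} \simeq H^{1}(\Qp,G^{\ad})$, and they lift to $G$ because the center is connected. We can therefore choose an $N$-large $\eta$ with $\pair{2\rho}{\eta} \ll N$, whose image in $G^{\ad}$ is supported on the marked factors, such that the group $J$ attached to the pair $(\lambda + \eta,\eta^{*})$ is quasi-split. The sum $\eta + \eta^{*}$ lies in the coroot lattice of the marked factors, so $\lambda + \eta + \eta^{*} \leq \mu$ by Lemma \ref{lemma: cochar} (2) if $c$ is large enough. Put $\mc{P} := \mc{P}(\lambda + \eta,\eta^{*})$.

A point of type $\lambda' \leq \lambda$ lifts to $Y(\lambda' + \eta,\eta^{*})$, since $\xi^{\lambda'} = \xi^{\lambda' + \eta}\xi^{-\eta}$. By Proposition \ref{prop: density} (2), the closure of the image of $\mc{P}$ therefore contains $\mc{S}_{\leq \lambda}$. It now suffices to show that the preimage $\Omega_{\mc{P}}$ of $\Omega$ in $\mc{P}$ is empty or everything.

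\medskip
\noindent\emph{Step 3: Inserting unipotent elements.} Write $J^{\der} = \prod_{i}\mathrm{Res}_{E_{i}/\Qp}J_{i}$ with $J_{i}$ absolutely almost simple. Let $\infty_{i} \in X_{C} \otimes E_{i}$ be the point above $\infty$ corresponding to the marked factor, and consider the functor
\[ \mc{A}_{i}: S \mapsto H^{0}(X_{S} \otimes E_{i},\mc{O}(\infty_{i})). \]
It is a perfectoid open unit disc \cite[Proposition~II.2.2]{FS}, so it is geometrically connected, and it contains the functions $0$ and $1$.

For $n \in \Lie(J_{i})(E_{i})$ nilpotent and $f$ a point of $\mc{A}_{i}$, the element $\exp(fn)$ is a modification $\mc{F} \dashrightarrow \mc{F}$ with trivial determinant. Its type lies in the coroot lattice of the marked factor of $G_{i}$. In the adjoint representation it has a pole of order at most $\dim(G)$, so only finitely many types can occur. Hence they are all bounded by one dominant $\zeta$ in the coroot lattice of the marked factors, with $\pair{2\rho}{\zeta} \ll 1$. By Lemma \ref{lemma: cochar} (2), we have
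\[ \lambda + \eta + \zeta + \eta^{*} \leq \mu \]
if $c$ is large enough. For each $(g_{1},g_{2}) \in \mc{P}(C')$, we thus obtain a map
\[ \mc{A}_{i,C'} \rightarrow \mc{S}, \qquad f \mapsto g_{1}\exp(fn)g_{2}. \]
It follows that $g_{1}g_{2}$ lies in $\Omega$ if and only if $g_{1}\exp(n)g_{2}$ does.

Since $J^{\der}$ is quasi-split and simply connected, the elements $\exp(n)$ generate $J^{\der}(\Qp)$ \cite{St}. So $\Omega_{\mc{P}}$ is stable under $(g_{1},g_{2}) \mapsto (g_{1}\gamma,g_{2})$ for all $\gamma \in J^{\der}(\Qp)$. It is visibly stable under $(g_{1},g_{2}) \mapsto (g_{1}\gamma,\gamma^{-1}g_{2})$. Therefore, it is the preimage of an open and closed subset of the connected space $\mc{D}(\lambda + \eta,\eta^{*})$. This shows that $\mc{S}$ is connected. As $C$ was arbitrary, it is geometrically connected.
\end{proof}

\subsection{Applications}
We now drop the assumption on $G^{\der}$. Fix an extension
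\[ 1 \rightarrow Z \rightarrow \widetilde{G} \rightarrow G \rightarrow 1, \]
where $Z$ is a central induced torus and $\widetilde{G}^{\der} = G^{\mathrm{sc}}$ is simply connected. We enlarge $c$ so that Theorem \ref{thm: main} also applies to $\widetilde{G}$. Given $b,b',\mu$ as in that theorem, we lift $b$ and $\mu$ to $\widetilde{b}$ and $\widetilde{\mu}$. By \S \ref{subsec: review} (c), there is a unique lift $\widetilde{b}'$ of $b'$ such that $\widetilde{\mu}$ is compatible with $(\widetilde{b},\widetilde{b}')$, and the Newton strata for $G$ and $\widetilde{G}$ agree.
\begin{corollary}\label{cor: generalG}
The set $\pi_{0}(\Sht_{\leq \mu}(b,b'))$ is a torsor under the cokernel of $G^{\mathrm{sc}}(\Qp) \rightarrow G(\Qp)$.
\end{corollary}
\begin{proof}
By \S \ref{subsec: review} (a) and Hilbert's Theorem 90, the map $\Aut(\mc{E}_{\widetilde{b}'}) \rightarrow \Aut(\mc{E}_{b'})$ is surjective with kernel $\underline{Z(\Qp)}$. Thus $\Sht_{\leq \mu}(b,b')$ is the quotient of $\Sht_{\leq \widetilde{\mu}}(\widetilde{b},\widetilde{b}')$ by $\underline{Z(\Qp)}$. The determinant descends to a continuous surjection from this quotient onto a torsor under the locally profinite group
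\[ \mathrm{coker}(Z(\Qp) \rightarrow \widetilde{G}^{\ab}(\Qp)) \simeq \mathrm{coker}(G^{\mathrm{sc}}(\Qp) \rightarrow G(\Qp)). \]
Its fibers are images of fibers of $\det$, so they are connected by Theorem \ref{thm: main} (2).
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm: Newton}]
For the first assertion we may assume that $G^{\der}$ is simply connected. The kernel of $G_{b'} \rightarrow G^{\ab}$ is an inner form of a Levi subgroup of the quasi-split form of $G^{\der}$. Its algebraic fundamental group is the permutation module on the simple coroots outside this Levi. The coinvariants of this module are torsion free, so the kernel has trivial $H^{1}$ by Kottwitz's description of Galois cohomology. Hence $G_{b'}(\Qp)$ surjects onto $G^{\ab}(\Qp)$, and each fiber of $\det$ surjects onto $\Gr^{b'}_{b,\leq \mu}$. The stratum is therefore non-empty and geometrically connected, by Theorem \ref{thm: main} (2).

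For the other assertions we may assume that $G$ is adjoint. By Theorem \ref{thm: main} (1) and Proposition \ref{prop: density} (1), the intersection of $\Gr^{b'}_{b,\leq \mu}$ with $\Gr^{\mathrm{sm}}_{\mu}(\mc{E}_{b})$ is dense in the stratum. The smooth map $\Gr^{\mathrm{sm}}_{\mu}(\mc{E}_{b}) \rightarrow \Bun_{G}$ has $\ell$-dimension $\pair{2\rho}{\mu}$, because $\Bun_{G}$ has $\ell$-dimension $0$. The stack $\Bun_{G}^{b'}$ is cohomologically smooth of $\ell$-dimension $-\pair{2\rho}{\nu_{b'}}$ \cite[\S IV.1]{FS}, which gives the claim on smoothness and dimension. Finally, the same map is open, so by \S \ref{subsec: review} (b) every neighborhood of a point of this intersection meets the stratum of $b''$.
\end{proof}

\section{An Approximation Argument}\label{sec: approx}
It remains to prove Proposition \ref{prop: lowerbound}. By a \emph{ball} we mean a $d$-dimensional closed perfectoid ball $\bb{D}$ over $F$, centered at the origin and with radius in $|F^{\times}|$. A \emph{pointed cover} of $\bb{D}$ is a cofiltered limit $\widetilde{\bb{D}}$ of finite \'etale covers of $\bb{D}$, with surjective transition maps, together with an $F$-point $o$ above the origin.

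An \'etale map to $\bb{D}$ is an isomorphism near any $F$-point above the origin, since $F$ is algebraically closed. Hence every neighborhood of $o$ contains a pointed cover of a smaller ball. We refer to passing to such a neighborhood as \emph{shrinking}. We first extend Krull's principal ideal theorem to pointed covers.
\begin{lemma}\label{lemma: Krull}
Let $\widetilde{\bb{D}} = \Spa(R,R^{+})$ be a pointed cover of the unit ball with coordinates $T_{1},\ldots,T_{d}$. Let $f_{1},\ldots,f_{e} \in R$ vanish at $o$, where $e \leq d$. Then the $f_{l}$ have a common zero of rank one at which $d - e$ of the coordinates have algebraically independent residues over the residue field of $F$.
\end{lemma}
\begin{proof}
Put $A := F\langle T_{1},\ldots,T_{d} \rangle$. The ring $R$ is the completed union of the perfections of finite \'etale $A$-algebras $A_{j}$. For $\varepsilon > 0$, let $K_{\varepsilon}$ be the set of points of the Berkovich spectrum of $R$ at which $|f_{l}| \leq \varepsilon$ for all $l$, and which map to the Gauss point under the projection to some $d - e$ of the coordinates. These sets are compact, and they decrease with $\varepsilon$. It therefore suffices to show that each is non-empty.

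Choose $j$, $n$, and elements $g_{l} \in A_{j}^{1/p^{n}}$ within $\varepsilon$ of $f_{l}$ for the spectral norm. After subtracting constants, we may assume that $g_{l}(o) = 0$. By Krull's theorem, the affinoid algebra
\[ A' := A_{j}/(g_{1}^{p^{n}},\ldots,g_{e}^{p^{n}}) \]
is nonzero of dimension at least $d - e$. It is finite over $A$. Its reduction has the same dimension and is finite over the reduction of $A$ \cite[\S 6.3]{BGR}. Hence the spectrum of the reduction of $A'$ has a point at which $d - e$ of the $T_{i}$ are algebraically independent. This point lifts to the Berkovich spectrum of $A'$ \cite[Proposition~2.4.4]{Ber}, and from there to that of $R$. Any such lift lies in $K_{\varepsilon}$.
\end{proof}
The next lemma converts equations in $\Bp/\xi^{n}$ into equations in characteristic $p$.
\begin{lemma}\label{lemma: digits}
Let $\widetilde{\bb{D}} = \Spa(R,R^{+})$ be a pointed cover, let $f \in \Bp(R)$ vanish at $o$, and let $n \geq 1$. After shrinking and passing to a further pointed cover, there are $v_{0},\ldots,v_{n-1} \in R^{\times}$ with $v_{i}(o) = 1$ and
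\[ f \equiv \sum_{i = 0}^{n-1}\xi^{i}([v_{i}] - 1) \bmod \xi^{n}. \]
\end{lemma}
\begin{proof}
Let $\ol{f} \in R^{\sharp}$ be the residue of $f$. After shrinking, $1 + \ol{f}$ is a unit. Adjoining its $p$-power roots gives a tower of finite \'etale covers, and we lift $o$ to the point where all these roots equal $1$. The roots define $v_{0} \in R^{\times}$ with $v_{0}^{\sharp} = 1 + \ol{f}$ and $v_{0}(o) = 1$. Then $f - ([v_{0}] - 1) = \xi f_{1}$, where $f_{1}$ vanishes at $o$, and we continue by induction.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop: lowerbound}]
Let $y_{0} = (\mc{F},g_{1},g_{2})$ be a $C$-point of $Y = Y(\mu_{1},\mu_{2})$, and put $d := \pair{2\rho}{\mu_{1} + \mu_{2}}$. We trivialize the three bundles over $\Bp(C)$ so that $g_{m} = k_{m}\xi^{\mu_{m}}$ with $k_{m} \in G(\Bp(C))$, for $m = 1,2$.

We first deform the chain without fixing its source. In the notation of \S \ref{subsec: fields}, let $\bb{D}$ be the $d$-dimensional ball with coordinates $T_{m,j,i}$, where $m = 1,2$, $1 \leq j \leq r$, and $0 \leq i < \pair{\beta_{j}}{\mu_{m}}$. Put
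\[ z_{m,j} := \sum_{i}\xi^{i}[T_{m,j,i}], \qquad \widetilde{g}_{m} := k_{m}u_{1}(z_{m,1}) \cdots u_{r}(z_{m,r})\xi^{\mu_{m}}. \]
By Beauville-Laszlo gluing, $\widetilde{g}_{1}$ and $\widetilde{g}_{2}$ define a chain
\[ \mc{G} \dashrightarrow \widetilde{\mc{F}} \dashrightarrow \mc{E}_{b} \]
of bundles on $X_{\bb{D}}$, trivialized along $\infty$, of types $\mu_{2}$ and $\mu_{1}$. At the origin it recovers $y_{0}$. In particular, the fiber of $\mc{G}$ there is identified with $\mc{E}_{b'}$.

We note the following property of this family. If the chain at a point $t \in \bb{D}(C'^{\flat})$ is defined over $C_{1} \subset C'$, then all coordinates of $t$ lie in $C_{1}^{\flat}$. Indeed, the point of $\Gr_{\mu_{1}}$ given by $k_{1}^{-1}\widetilde{g}_{1}$ is defined over $C_{1}$. It lies in $U(\Bp(C_{1}))\xi^{\mu_{1}}$, as this orbit is the preimage of the open cell in a flag variety. Hence $z_{1,1}$ is defined over $C_{1}$ modulo $\xi^{\pair{\beta_{1}}{\mu_{1}}}$. Now an element $v \in C'^{\flat}$ with $v^{\sharp} \in C_{1}$ lies in $C_{1}^{\flat}$, because $C_{1}$ is algebraically closed. We deduce successively that all $T_{1,1,i}$ lie in $C_{1}^{\flat}$, so that $z_{1,1} \in \Bp(C_{1})$. By \eqref{eqn: coordinates}, we can then repeat the argument for $z_{1,2},\ldots,z_{1,r}$, and afterwards for $z_{2,1},\ldots,z_{2,r}$.

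We next find a small number of equations which force $\mc{G} \simeq \mc{E}_{b'}$. Apply Theorem \ref{thm: GL} to $b'$ and to $h$ times the sum of the positive coroots. We obtain $\gamma \in G(\Bp(C)[1/\xi])$ which defines a modification $\mc{H}_{0} \dashrightarrow \m{E}_{b'}$ with $\mc{H}_{0}$ semistable, and whose type $\lambda$ satisfies $\pair{2\rho}{\lambda} \ll h$. Set $n := 1 + \pair{2\rho}{\lambda}$. Then conjugation by $\gamma$ carries the congruence subgroup of level $\xi^{n}$ into $L^{+}G$.

Using the same element $\gamma$, we modify $\mc{G}$ to a bundle $\mc{H}$ on $X_{\bb{D}}$, whose fiber at the origin is $\mc{H}_{0}$. By \S \ref{subsec: review} (b), after shrinking $\mc{H}$ is semistable everywhere, and the isomorphisms $\mc{H}_{0} \simeq \mc{H}$ form a torsor under a locally profinite group. The quotient of this torsor by a compact open subgroup is \'etale over $\bb{D}$, so has a section through the identity after shrinking again. We therefore obtain a pointed cover $\widetilde{\bb{D}} = \Spa(R,R^{+})$, and an isomorphism $\iota: \mc{H}_{0} \simeq \mc{H}$ over it which is the identity at $o$.

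In our trivializations along $\infty$, the map $\iota$ is an element $k \in G(\Bp(R))$ with $k(o) = 1$. It induces a modification $\mc{E}_{b'} \dashrightarrow \mc{G}$, given along $\infty$ by $\gamma k\gamma^{-1}$. This is an isomorphism over any base on which $k \equiv 1 \bmod \xi^{n}$. Fix a faithful representation of $G$ and apply Lemma \ref{lemma: digits} to the matrix entries of $k - 1$. After changing the pointed cover, we obtain $e \ll n \ll h$ functions $f_{l} \in R$, vanishing at $o$, such that $k \equiv 1 \bmod \xi^{n}$ on the Zariski closed perfectoid subspace $V \subset \widetilde{\bb{D}}$ which they define. This gives a map
\[ V \rightarrow Y, \qquad o \mapsto y_{0}. \]
After shrinking once more, its image lies in the given neighborhood of $y_{0}$.

If $e > d$, we may take $y = y_{0}$. Otherwise, we rescale the coordinates to radius one, and let $y$ be the image of the point of $V$ provided by Lemma \ref{lemma: Krull}. By the property noted above, the tilt of any field of definition of $y$ contains the coordinates of this point. A perfectoid field and its tilt have the same residue field, so $\delta(y) \geq d - e$. Since $e \ll h$, this proves the proposition.
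\end{proof}

\begin{thebibliography}{GLX22}
\bibitem[Ber90]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs 33, AMS, 1990.
\bibitem[BGR84]{BGR} S. Bosch, U. G\"untzer, and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[Che14]{Chen} M. Chen, \emph{Composantes connexes g\'eom\'etriques de la tour des espaces de modules de groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem[DP83]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, in Invariant theory, Lecture Notes in Mathematics 996, Springer, 1983.
\bibitem[FN11]{FN} E. Frenkel and B. C. Ng\^o, \emph{Geometrization of trace formulas}, Bull. Math. Sci. 1 (2011).
\bibitem[FS21]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[GI16]{GI} I. Gaisin and N. Imai, \emph{Non-semi-stable loci in Hecke stacks and Fargues' conjecture}, arXiv preprint, 2016.
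\bibitem[GiL94]{GiLi} D. Gieseker and J. Li, \emph{Irreducibility of moduli of rank-$2$ vector bundles on algebraic surfaces}, J. Differential Geom. 40 (1994).
\bibitem[GL22]{GL} I. Gleason and J. Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv:2210.08625.
\bibitem[GLX22]{GLX} I. Gleason, D. G. Lim, and Y. Xu, \emph{The connected components of affine Deligne-Lusztig varieties}, arXiv:2208.07195.
\bibitem[Ham22]{Ham} L. Hamann, \emph{A Jacobian criterion for Artin $v$-stacks}, arXiv:2209.07495.
\bibitem[Han21]{Han} D. Hansen, \emph{Moduli of local shtukas and Harris's conjecture}, Tunis. J. Math. 3 (2021).
\bibitem[Har13]{Hartl} U. Hartl, \emph{On a conjecture of Rapoport and Zink}, Invent. Math. 193 (2013).
\bibitem[How25]{Howe} S. Howe, \emph{A cohomological smoothness conjecture for moduli of mixed characteristic local shtukas with one leg}, arXiv preprint, 2025.
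\bibitem[IW20]{IW} A. Ivanov and J. Weinstein, \emph{The smooth locus in infinite-level Rapoport-Zink spaces}, Compos. Math. 156 (2020).
\bibitem[Kot97]{Kot} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compos. Math. 109 (1997).
\bibitem[OG96]{OG} K. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996).
\bibitem[RV14]{RV} M. Rapoport and E. Viehmann, \emph{Towards a theory of local Shimura varieties}, M\"unster J. Math. 7 (2014).
\bibitem[Sch17]{Ecod} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[St68]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\bibitem[Ste98]{Stem} J. Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998).
\bibitem[SW20]{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies 207, Princeton University Press, 2020.
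\bibitem[Vie21]{Vi} E. Viehmann, \emph{On Newton strata in the $B_{\mathrm{dR}}^{+}$-Grassmannian}, arXiv:2101.07510.
\bibitem[Wu26]{Wu} J. Wu, \emph{On some non-basic moduli spaces of $p$-adic Shtukas}, arXiv:2612.31087.
\end{thebibliography}
\end{document}
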